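\documentclass[12pt,a4paper]{article}
\usepackage[top=2.3cm,bottom=2.8cm,left=2.1cm,right=2.1cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\Hol}{\mathrm{Hol}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\ddim}{\mathrm{ddim}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\fn}{\mathfrak{n}}
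\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fH}{\mathfrak{H}}
\newcommand{\fF}{\mathfrak{F}}
\newcommand{\vG}{\overrightarrow{G}}

\begin{document}

\begin{center}
{\Large\bf Liouville integrability of generalized spin Sutherland\\[4pt]
systems on all symplectic strata}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We study the spin Sutherland systems that Feh\'er and Pusztai obtained by reducing
free motion on the $N$-fold product of a compact simple Lie group under twisted
conjugations. They described the part of the reduced phase space with generic
monodromy, and expected a certain family of commuting polynomials to ensure
Liouville integrability generically. We prove that this family is complete for
every group, twist and $N$, for arbitrary coadjoint orbits, and on every symplectic
stratum of the full reduced phase space. Every level set meets every stratum in at
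most half its dimension, and almost every point lies on a compact Lagrangian torus
inside its own stratum. Degenerate integrability with polynomial constants of motion
also holds on every stratum, and both results carry over to open chains with boundary
conditions given by two involutions. Finally, the equivalence with twisted Yang--Mills
theory on the cylinder is established rigorously for the full reduced phase spaces.
\end{abstract}

\section{Introduction}

Kazhdan, Kostant and Sternberg \cite{KKS} explained the solvability of the Sutherland
model by identifying it with a Hamiltonian reduction of the free particle on $SU(n)$.
If their minimal coadjoint orbit is replaced by an arbitrary one, the particles
acquire a spin $\zeta$ and the Hamiltonian becomes
\be
H=\frac12\sum_{k=1}^n p_k^2+\sum_{i<j}\frac{|\zeta_{ij}|^2}{4\sin^2\frac{q_i-q_j}{2}}.
\ee
The reduced phase space is then in general singular, being a union of symplectic
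manifolds of different dimensions, called strata \cite{SL}. Each stratum is preserved
by the dynamics, and so the question of integrability arises on each of them.

Systems with $N$ spins were found by Blom and Langmann \cite{BL} in Yang--Mills theory
on the cylinder, following the approach of Gorsky and Nekrasov \cite{GN}, and by
Polychronakos \cite{Pol} in a many-matrix model. Feh\'er and Pusztai \cite{FP}
extended them to every simply connected compact simple Lie group $G$ and every diagram
automorphism $\gamma$. Their main results describe the reduced system over the generic
monodromies and match its two derivations there, the infinite-dimensional one being
treated formally. Two problems were left open in \cite{FP}. The first is whether the
commuting polynomials of \cite[Section 3.1]{FP} suffice, at least generically, for
Liouville integrability. The second is to compare the full reduced phase spaces
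rigorously.

The closest results known to us are the following. Li and Nie \cite{LN} proved
Liouville integrability of the complex spin Calogero--Moser systems, which correspond
to $N=1$ and $\gamma=\mathrm{id}$, on \emph{generic} symplectic leaves. Degenerate
integrability was shown by Reshetikhin, first for $N=1$ \cite{Res1} and then on the big
stratum of untwisted periodic and open chains \cite{Res2}, where the smaller strata were
deferred to later work. For compact groups and $N=1$, Feh\'er and Fairon \cite{FF}
proved it on all leaves of a dense open subset of the Poisson quotient. The singular
strata were recently examined, again for $N=1$ and $\gamma=\mathrm{id}$, by Chen, Jiang,
Reshetikhin and Xiao \cite{CJRX} for $SU(3)$, and by Ma and Zhang \cite{MZ} for $SU(n)$
over an open dense set of spectra. These two papers concern degenerate integrability.
Degenerate integrability yields Liouville integrability by suitably constructed
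$C^\infty$ functions \cite{BJ}, but it does not decide whether a given family of
polynomials is complete.

In this paper we solve both problems, with no genericity assumption. Our main result,
Theorem \ref{thm:L}, states that \emph{for all $G$, $\gamma$, $N$ and all coadjoint
orbits, the polynomials of \cite{FP} define a Liouville integrable system on every
stratum}. It also bounds the dimension of all level sets and produces compact
Lagrangian tori in the non-closed strata.

The method is borrowed from the theory of Hitchin systems, whose connection with spin
many-body models goes back to Nekrasov \cite{Nek}. The global nilpotent cone is
isotropic \cite{Lau,Fal,Gin}, and a contracting $\bC^*$-action then bounds the dimension
of all fibres of the Hitchin map. Baraglia, Kamgarpour and Varma \cite{BKV} used this
argument for the parahoric Hitchin system on smooth curves of genus greater than one.
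Their theorem does not apply to our systems, which belong to a twisted cycle of rational
curves and have semisimple residues. We prove the required isotropy directly, adapting
Ginzburg's use of Borel reductions. We then perform the contraction inside the fixed
point set of an arbitrary isotropy group. This last step gives access to the singular
strata.

The paper is organized as follows. Section 2 contains two lemmas on nilpotent elements.
Section 3 treats the finite-dimensional reduction: Liouville integrability is proved in
Subsection 3.2, degenerate integrability in Subsection 3.3, and the open chains are the
subject of Subsection 3.4. The equivalence with the Yang--Mills reduction is proved in
Section 4, and Section 5 lists some remaining questions. A standard fact of invariant
theory is recalled in the appendix.

\section{Nilpotent elements and their pencils}

Let $G$ be a connected, simply connected compact simple Lie group of rank $r$. Its Lie
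algebra $\cG$ carries a scalar product $\langle\ ,\ \rangle$ proportional to the Killing
form, which we extend bilinearly whenever the scalars are extended. An automorphism
$\sigma$ of $G$ extends to the complexification $G^\bC$, and its derivative is denoted by
$\sigma'$. We fix homogeneous generators $h_1,\dots,h_r$ of the invariant polynomials on
$\cG$, of degrees $m_i\ge2$, with $h_1(X)=\frac12\langle X,X\rangle$. An element on
which all $h_i$ vanish is nilpotent. We also fix a Cartan subalgebra $\cT<\cG$ and a
Borel subgroup $B<G^\bC$ whose Lie algebra $\fb$ contains $\cT$. The nilradical $\fn$ of
$\fb$ satisfies $\langle\fn,\fb\rangle=0$.

For a field $\bF\supset\bC$, write $G(\bF)$ and $B(\bF)$ for the groups of $\bF$-points
of $G^\bC$ and $B$, and put $\cG(\bF)=\cG^\bC\otimes\bF$, $\fn(\bF)=\fn\otimes\bF$. We
need three standard properties of split groups in characteristic zero (see \cite{Bor}
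for the structure theory).
\begin{itemize}
\item[(F1)] Every nilpotent $e\in\cG(\bF)$ lies in $\Ad_b\,\fn(\bF)$ for some
$b\in G(\bF)$. Indeed, the Jacobson--Morozov theorem places $e$ in the nilradical of a
parabolic subalgebra defined over $\bF$, and this subalgebra is $G(\bF)$-conjugate to a
standard one.
\item[(F2)] $G(\bF)=\bigcup_w B(\bF)\,w\,B(\bF)$, where the representatives $w$ of the
Weyl group are taken from $G^\bC$.
\item[(F3)] If $R\supset\bC$ is a discrete valuation ring with fraction field $\bF$, then
$G(\bF)=G(R)B(\bF)$. This holds since $G^\bC/B$ is projective and $G^\bC\to G^\bC/B$ is
Zariski locally trivial.
\end{itemize}

Let $\partial$ be a $\bC$-linear derivation of $\bF$. Using matrix notation, each
$b\in G(\bF)$ has a logarithmic derivative $\partial b\,b^{-1}\in\cG(\bF)$. For a
nilpotent $e\in\cG(\bF)$ we choose $b$ as in (F1) and set
\be
a(e):=\langle e,\partial b\,b^{-1}\rangle\in\bF .
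\label{adef}
\ee
The first lemma is a form of the well-known isotropy of the Steinberg variety \cite{CG}.

\begin{lemma}\label{lem:a}
The value $a(e)$ does not depend on the choice of $b$. For $f\in\bF$, $g\in G(\bF)$ and
$\sigma\in\mathrm{Aut}(G)$ one has
\be
a(fe)=f\,a(e),\qquad
a(\Ad_g e)=a(e)+\langle \Ad_g e,\partial g\,g^{-1}\rangle,\qquad
a(\sigma'(e))=a(e).
\label{aprop}
\ee
\end{lemma}

\begin{proof}
Replacing $b$ by $b\beta$ with $\beta\in B(\bF)$ changes (\ref{adef}) by
$\langle\Ad_b^{-1}e,\partial\beta\,\beta^{-1}\rangle$, which vanishes because
$\langle\fn,\fb\rangle=0$. By (F2), after such replacements any two choices are related
by $b_2=b_1w$ with $w\in G^\bC$. They then have the same logarithmic derivative.

The three identities follow by using, respectively, the elements $b$, $gb$ and
$\sigma(b)c$ in (\ref{adef}), where $c\in G^\bC$ satisfies $\sigma(B)=cBc^{-1}$.
\end{proof}

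The function $a$ is additive along nilpotent pencils, even though the members of such a
pencil need not lie in a common Borel subalgebra.

\begin{lemma}\label{lem:pencil}
Let $\bF$ be algebraically closed and let $z$ be an indeterminate. If $e_0,e_1\in\cG(\bF)$
and $e(z)=e_0+ze_1$ is nilpotent in $\cG(\bF(z))$, then $e_0$, $e_1$ and $e_0+e_1$ are
nilpotent and
\be
a(e_0+e_1)=a(e_0)+a(e_1).
\ee
\end{lemma}

\begin{proof}
Extend $\partial$ to $\bF(z)$ by $\partial z=0$, and put $A(z):=a(e(z))\in\bF(z)$. For
$z_0\in\bF\cup\{\infty\}$ let $R$ be the ring of rational functions regular at $z_0$. The
quotient rule shows that $\partial R\subset R$. By (F1) and (F3) we may compute $A$ with
an element $b\in G(R)$, and then $\partial b\,b^{-1}$ is regular at $z_0$. Hence $A$ has no
finite pole, and
\be
A(z)/z=\langle e_1+z^{-1}e_0,\partial b\,b^{-1}\rangle
\ee
is regular at infinity. It follows that $A(z)=A_0+zA_1$ with $A_0,A_1\in\bF$.

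For $z_0\in\{0,1,\infty\}$, evaluation at $z_0$ commutes with $\partial$. Moreover,
$\Ad_{b(z_0)}\fn(\bF)$ contains $e(z_0)$ if $z_0$ is finite, and contains $e_1$ if
$z_0=\infty$. Lemma \ref{lem:a} therefore gives $A_0=a(e_0)$, $A_0+A_1=a(e_0+e_1)$ and
$A_1=a(e_1)$.
\end{proof}

\section{Integrability of the reduction under twisted conjugations}

\subsection{The strata and the commuting Hamiltonians}

Fix a diagram automorphism $\gamma$ of $G$ relative to $\cT$, an integer $N\ge1$, positive
numbers $\ell_1,\dots,\ell_N$ with sum $1$, and arbitrary orbits
$\cO_1,\dots,\cO_N\subset\cG\simeq\cG^*$. The zero orbit is allowed. The unreduced phase
space is
\be
P=\prod_{k=1}^N\bigl(G\times\cG\times\cO_k\bigr)=\{(g_k,E_k,\zeta_k)_{k=1}^N\},\qquad
\Omega=\sum_{k=1}^N\bigl(d\langle E_k,dg_k\,g_k^{-1}\rangle+\omega_k\bigr),
\ee
where $\omega_k$ is the Kirillov--Kostant--Souriau form. The variables of \cite{FP} are
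$\lambda_k=1/\ell_k$, $J_k=\ell_kE_k$ and $\xi_k=\ell_k\zeta_k$. We put
\be
F_k:=g_k^{-1}E_kg_k,\qquad H:=\frac12\sum_{k=1}^N\ell_k\langle E_k,E_k\rangle .
\ee
The group $\vG=G^N$ acts on $P$ by
\be
(g_k,E_k,\zeta_k)\mapsto
(\eta_{k-1}g_k\eta_k^{-1},\ \Ad_{\eta_{k-1}}E_k,\ \Ad_{\eta_k}\zeta_k),
\qquad \eta_0:=\gamma(\eta_N).
\label{act}
\ee
The momentum map $\Psi$ of this action has the components
\be
\Psi_k=E_{k+1}-F_k+\zeta_k,\qquad E_{N+1}:=(\gamma')^{-1}(E_1),
\label{Psi}
\ee
and the full reduced phase space is $P_\red=\Psi^{-1}(0)/\vG$.

By a \emph{stratum} we mean a connected component of the set of points of $P_\red$ having
a given isotropy type. We use the following results of singular reduction theory
\cite{SL,OR}.
\begin{itemize}
\item[(S1)] The strata are locally closed symplectic manifolds, and they form a locally
finite partition of $P_\red$. The frontier of a stratum is a union of strata of smaller
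dimension.
\item[(S2)] The preimage $Z\subset\Psi^{-1}(0)$ of a stratum $\Sigma$ is a submanifold of
$P$. The projection $\pi\colon Z\to\Sigma$ is a submersion, and it pulls the symplectic
form back to $\Omega|_Z$. The flow of an invariant Hamiltonian preserves $Z$ and projects
to the flow of the reduced Hamiltonian.
\item[(S3)] Let $x\in Z$ have isotropy group $K$, with normalizer $N(K)$ in $\vG$, and let
$s=\dim N(K)/K$. Near $x$, the set $Z\cap P^K$ is a submanifold of codimension $s$ in the
fixed point manifold $P^K$, and $\pi$ maps it submersively to $\Sigma$ with
$s$-dimensional fibres. In particular, $\dim_xP^K=\dim\Sigma+2s$.
\end{itemize}
All these objects are real-analytic. The \emph{functional dimension} $\ddim$ of a family
of analytic functions on $\Sigma$ is the maximal dimension of the span of their
differentials. It is attained outside a proper analytic subset of $\Sigma$.

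Introduce Lax matrices $L_k$ and $\vG$-invariant functions $I_{k,i,j}$ by
\be
L_k(z):=F_k-z\zeta_k,\qquad h_i(L_k(z))=\sum_{j=0}^{m_i}I_{k,i,j}\,z^j .
\label{Lax}
\ee
Let $\cI$ denote the vector-valued map whose components are all the $I_{k,i,j}$. Since
$-\ell_kL_k(1/u)$ is the $k$-th component of the function $\phi_u$ of
\cite[Section 3.1]{FP}, this is the family proposed there. The algebra that it generates
contains $H=\sum_k\ell_kI_{k,1,0}$.

As was observed in \cite{FP}, the family is in involution. Indeed, $-F_k$ and $\zeta_k$
are mutually commuting momentum maps. For invariant polynomials $h,h'$ with gradients
$X=\nabla h(L_k(z))$ and $X'=\nabla h'(L_k(z'))$ we thus have
\be
\{h(L_k(z)),h'(L_k(z'))\}=\langle -F_k+zz'\zeta_k,[X,X']\rangle .
\ee
For $z\ne z'$ the first argument is a linear combination of $L_k(z)$ and $L_k(z')$. These
commute with $X$ and $X'$, respectively, so the bracket vanishes. Functions with different
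$k$ live on different factors of $P$.

Note also that $\cI$ is a proper map on $P$ and on $P_\red$, because $G$ and the $\cO_k$
are compact and $2I_{k,1,0}=\langle E_k,E_k\rangle$.

\subsection{Liouville integrability for arbitrary orbits}

We first deform the complexification of $P$ into a cotangent bundle, by means of the usual
Grothendieck--Springer family \cite{CG}. Let $\nu_k$ be the point of $\cO_k$ in the closed
Weyl chamber of $\cT$. Its centralizer $M_k$ in $G^\bC$ is a Levi factor of a parabolic
subgroup $Q_k\supset B$. The Lie algebra $\fn_k$ of the unipotent radical of $Q_k$ lies in
$\fn$, and $\Ad_{Q_k}\nu_k=\nu_k+\fn_k$. Define
\be
Y:=\prod_{k=1}^N\bigl(G^\bC\times G^\bC/Q_k\bigr),
\ee
and let $\cV$ be the variety of all collections $((g_k,E_k,b_kQ_k,\zeta_k)_{k=1}^N,t)$ with
\be
(g_k,b_kQ_k)_{k=1}^N\in Y,\qquad E_k\in\cG^\bC,\qquad t\in\bC,\qquad
\zeta_k\in\Ad_{b_k}(t\nu_k+\fn_k).
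\ee
This is a vector bundle over $Y$, on whose fibres $E_k$, $\zeta_k$ and $t$ are linear. The
group $\vG$ acts on it by (\ref{act}) and $b_k\mapsto\eta_kb_k$, leaving $t$ unchanged.
Formulae (\ref{Psi}) and (\ref{Lax}) define $\Psi$ and $\cI$ as regular maps on $\cV$.

Let $\cV_t$ be the subvariety where $t$ has a fixed value. Since
$G^\bC\times_{Q_k}(\nu_k+\fn_k)\simeq G^\bC/M_k$ is the complex orbit of $\nu_k$, the variety
$\cV_1$ is the complexification of $P$. In particular,
\be
P\subset\cV_1,\qquad T_x\cV_1=T_xP\otimes\bC\quad (x\in P).
\label{totreal}
\ee
On the other hand, $\cV_0$ is equivariantly identified with $T^*Y$, and its canonical
1-form is
\be
\theta=\sum_{k=1}^N\bigl(\langle E_k,dg_k\,g_k^{-1}\rangle
+\langle\zeta_k,db_k\,b_k^{-1}\rangle\bigr).
\ee
Here the $b_k$ are given by local sections of $G^\bC\to G^\bC/Q_k$. The analogue of the
global nilpotent cone is
\be
\Lambda:=\{v\in\cV_0\mid \Psi(v)=0,\ \cI(v)=0\}.
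\ee

\begin{lemma}\label{lem:iso}
The form $\theta$ vanishes on every smooth, locally closed subvariety of $\Lambda$.
\end{lemma}

\begin{proof}
We may suppose that the subvariety is irreducible. A rational vector field on it is a
derivation $\partial$ of its function field, and $\partial$ extends to the algebraic
closure $\bF$ of that field. It is enough to show that $\theta(\partial)=0$ for every such
$\partial$. We regard $g_k,b_k$ as elements of $G(\bF)$, and $E_k,F_k,\zeta_k$ as elements
of $\cG(\bF)$.

The equation $\cI=0$ says that each pencil $F_k-z\zeta_k$ is nilpotent, while $\Psi=0$ says
that $E_{k+1}=F_k-\zeta_k$. Lemma \ref{lem:pencil} gives
\be
a(E_{k+1})=a(F_k)-a(\zeta_k).
\label{vertex}
\ee
Since $E_k=\Ad_{g_k}F_k$ and $\zeta_k\in\Ad_{b_k}\fn(\bF)$, Lemma \ref{lem:a} gives
\be
\langle E_k,\partial g_k\,g_k^{-1}\rangle=a(E_k)-a(F_k),\qquad
\langle\zeta_k,\partial b_k\,b_k^{-1}\rangle=a(\zeta_k).
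\label{edge}
\ee
Adding these up, we obtain
\be
\theta(\partial)=\sum_{k=1}^N\bigl(a(E_k)-a(E_{k+1})\bigr)
=a(E_1)-a\bigl((\gamma')^{-1}(E_1)\bigr),
\ee
which is zero by the last identity in (\ref{aprop}).
\end{proof}

Isotropy, unlike a mere dimension estimate, is inherited by intersections with symplectic
submanifolds. This is what makes the next lemma work for every $K$.

\begin{lemma}\label{lem:dim}
Let $K$ be a closed subgroup of $\vG$, and let $P'$ be a connected component of $P^K$, of
dimension $2n$. Every submanifold $S\subset P'$ on which $\Psi$ and $\cI$ are constant has
dimension at most $n$.
\end{lemma}

\begin{proof}
Since $K$ is compact, its action can be linearized at each fixed point. Thus $Y^K$ is a
smooth closed subvariety with tangent spaces $(T_yY)^K$. Let $Y'$ be its connected component
containing the image of $P'$, and let $\cV'$ be the vector bundle over $Y'$ formed by the
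$K$-fixed vectors of $\cV$.

Averaging over $K$ shows that $t$ does not vanish identically on any fibre of $\cV'$. Its
kernel in the fibre over $y$ is $(T_y^*Y)^K$, which has dimension $\dim Y'$. Therefore
$\cV'_t:=\cV'\cap\cV_t$ is a connected component of $\cV_t^K$ of complex dimension
$2\dim Y'$, for every $t$. Taking $K$-invariants in (\ref{totreal}), we find that
$\dim Y'=n$.

The manifold $\cV'_0$ is a component of the fixed point set of a compact group of symplectic
automorphisms of $T^*Y$, so $d\theta$ is non-degenerate on it. By Lemma \ref{lem:iso}, the
smooth locus of each irreducible component of $\Lambda\cap\cV'_0$ is isotropic. Hence
\be
\dim_\bC(\Lambda\cap\cV'_0)\le n .
\label{bound}
\ee

Now consider the morphism $\Phi=(t,\Psi,\cI)$ on $\cV'$, whose zero fibre is
$\Lambda\cap\cV_0'$. By Chevalley's semicontinuity theorem \cite[13.1.3]{EGA}, the set
\be
\Delta:=\{v\in\cV'\mid \dim_v\Phi^{-1}(\Phi(v))>n\}
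\ee
is closed. Every component of $\Phi$ is homogeneous of positive degree on the fibres of
$\cV'\to Y'$. Multiplication by a non-zero scalar therefore permutes the fibres of $\Phi$
and preserves $\Delta$. If $\Delta$ were non-empty, then letting the scalar tend to zero we
would find a point of $\Delta$ on the zero section, where $\Phi=0$. This contradicts
(\ref{bound}). So all fibres of $\Phi$ have complex dimension at most $n$.

The submanifold $S$ lies in one such fibre, $X$. In the finite chain
$X\supset\mathrm{Sing}\,X\supset\mathrm{Sing}\,\mathrm{Sing}\,X\supset\cdots$ take the last
member that contains $S$. A non-empty open subset of $S$ lies in the smooth locus of this
member. At a point $x$ of that subset its complex tangent space contains $T_xS\otimes\bC$,
by (\ref{totreal}). Thus $\dim_\bR S\le n$.
\end{proof}

We can now prove our main result.

\begin{theorem}\label{thm:L}
Let $G$, $\gamma$, $N$, $\ell_k$ and $\cO_k$ be arbitrary, and let $\Sigma$ be any stratum
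of $P_\red$, of dimension $2d$.
\begin{itemize}
\item[(i)] Every submanifold of $\Sigma$ on which $\cI$ is constant has dimension at most $d$.
\item[(ii)] The commuting functions $I_{k,i,j}$ have functional dimension $d$ on $\Sigma$.
Thus the reduced Hamiltonian $H$ is Liouville integrable on $\Sigma$.
\item[(iii)] There is an open subset of full measure in $\Sigma$ which is a union of level
sets of $\cI|_\Sigma$, each consisting of finitely many compact Lagrangian tori. The flows
of $H$ and of all $I_{k,i,j}$ are linear on these tori.
\end{itemize}
\end{theorem}

\begin{proof}
(i) Let $S$ be such a submanifold. Choose $x\in Z$ over a point of $S$, and let $K$ and $s$
be as in (S3). Near $x$, the preimage of $S$ in $Z\cap P^K$ is a submanifold of dimension
$\dim S+s$ on which $\Psi$ and $\cI$ are constant. Since $\dim_xP^K=2(d+s)$,
Lemma \ref{lem:dim} gives $\dim S+s\le d+s$.

(ii) Let $\delta$ be the functional dimension. Involutivity implies $\delta\le d$. On the
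open set where $\cI|_\Sigma$ has rank $\delta$, its level sets are submanifolds of dimension
$2d-\delta$. Hence $\delta\ge d$ by (i).

(iii) We may assume $d\ge1$. Let $\Sigma_\reg$ be the open subset of $\Sigma$ where the rank
is $d$. Its complement in $\Sigma$ is a proper analytic subset and has measure zero. By (S1),
$\overline\Sigma\setminus\Sigma_\reg$ is closed in $P_\red$. As $\cI$ is proper, the set
\be
D:=\cI\bigl(\overline\Sigma\setminus\Sigma_\reg\bigr)
\ee
is closed too. The rank of $\cI$ is less than $d$ on $\Sigma\setminus\Sigma_\reg$. By
involutivity it is also less than $d$ on each of the countably many strata in the frontier
of $\Sigma$, since these have dimension less than $2d$. Under a $C^\infty$ map, the image of
the set where the rank is less than $d$ has $d$-dimensional Hausdorff measure zero
\cite[3.4.3]{Fed}. So $D$ has this property.

On $\Sigma_\reg$ the map $\cI$ is locally a submersion onto a $d$-dimensional submanifold.
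Consequently $\Sigma\setminus\cI^{-1}(D)$ is open and of full measure in $\Sigma$. For
$c\notin D$, the set $\cI^{-1}(c)\cap\overline\Sigma$ is compact and contained in
$\Sigma_\reg$. If non-empty, it is a compact $d$-dimensional submanifold whose tangent spaces
are spanned by the commuting Hamiltonian vector fields of the $I_{k,i,j}$. It is therefore
Lagrangian, and each of its components is a compact orbit of a vector group, that is, a torus
with linear flows.
\end{proof}

We add three comments. First, the integrals can be written explicitly in the particle
variables. On the gauge slice of \cite{FP} one has $g_k=e^{\ell_kq}$, with $q$ in the open
alcove of the $\gamma'$-fixed subspace $\cT^\gamma\subset\cT$. The momentum conjugate to $q$
is $p=\sum_k\ell_k\Pi E_k$, where $\Pi$ is the orthogonal projection onto $\cT^\gamma$. Put
\be
c_k=\ell_1+\dots+\ell_k,\qquad
\hat\zeta_k=e^{c_k\ad_q}\zeta_k,\qquad \hat F_k=e^{c_k\ad_q}F_k .
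\ee
The constraint $\Psi=0$ then reads
\be
\hat F_{k+1}=\hat F_k-\hat\zeta_k\quad(k<N),\qquad
\bigl(1-e^{\ad_q}(\gamma')^{-1}\bigr)\hat F_1=\sum_{l=1}^N\hat\zeta_l .
\ee
The operator in the last equation has kernel $\cT^\gamma$ and is invertible on
$(\cT^\gamma)^\perp$, by the $N=1$ case of \cite[Lemma 2]{FP}. Let $R(q)$ be this inverse,
extended by zero on $\cT^\gamma$. We find that $\sum_l\Pi\zeta_l=0$ and that $L_k(z)$ is
conjugate to
\be
p+\sum_{l=1}^N\bigl(R(q)-c_l\Pi\bigr)\hat\zeta_l-\sum_{l<k}\hat\zeta_l-z\hat\zeta_k .
\ee

Second, suppose that all $\cO_k$ are regular and that the isotropy groups over $\Sigma$ are
finite. Then $2d=\sum_k\dim\cO_k$, which gives $d=N\sum_i(m_i-1)$. The top coefficients
$I_{k,i,m_i}$ are constants. On $\Psi^{-1}(0)$ the sum $\sum_jI_{k,i,j}=h_i(E_{k+1})$ is a
polynomial in the $I_{k+1,i',0}$, with the first index taken modulo $N$. Hence the $d$
functions $I_{k,i,j}$ with $0\le j\le m_i-2$ generate all the others, and they are
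independent by Theorem \ref{thm:L}. For smaller orbits and strata further relations appear,
and the theorem shows that they always leave exactly half the dimension.

Third, by the shifting trick \cite{OR}, the strata belonging to all choices of orbits are the
symplectic leaves of the Poisson space $T^*\vG/\vG$. Substituting $\zeta_k=F_k-E_{k+1}$ in
(\ref{Lax}), we obtain a single commutative algebra that is complete on \emph{every} leaf.

\subsection{Degenerate integrability}

Let $\fH$ be the algebra generated by the functions $h_i(E_k)=h_i(F_k)$. It contains $H$ and
has functional dimension at most $Nr$. Let $\fF$ be the Poisson algebra of the
$\vG$-invariant polynomials in the components of
\be
\rho:=(E_k,F_k,\zeta_k)_{k=1}^N\colon P\to\cG^{3N}.
\ee
The flow of $h(E_k)$ replaces $g_k$ by $e^{t\nabla h(E_k)}g_k$ and leaves $\rho$ unchanged.
Hence $\{\fH,\fF\}=0$. The following argument is in the spirit of the general results of
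\cite{BJ,Zu} on the reduction of integrable systems.

\begin{theorem}\label{thm:D}
On a dense open subset of every stratum $\Sigma$, the common kernel of the differentials of
the elements of $\fF$ is the span of the Hamiltonian vector fields of $\fH$. Consequently,
\be
\ddim(\fH|_\Sigma)+\ddim(\fF|_\Sigma)=\dim\Sigma .
\ee
\end{theorem}

\begin{proof}
One inclusion follows from $\{\fH,\fF\}=0$. For the other, we apply Lemma \ref{lem:inv} of
the appendix to the restrictions to $Z$ of $\rho$ and of each $F_k$. The target $\cG^{3N}$
is viewed as a representation of $\vG$, and the target $\cG$ as the adjoint representation of
$G$. Let $x$ belong to the dense open subset of $Z$ where part (b) of the lemma holds for all
these maps. The image of this subset is dense and open in $\Sigma$.

Suppose that $v\in T_xZ$ is annihilated by $df$ for all $f\in\fF$. By parts (a) and (b) of the
lemma, $d\rho(v)$ is tangent to the orbit of $\rho(x)$. Since $\rho$ is equivariant, we can
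subtract a gauge direction from $v$ and assume that $d\rho(v)=0$. Then $v$ changes only the
$g_k$, by $\delta g_k=g_kX_k$ with $[X_k,F_k]=0$. Thus $v$ is the value at $x$ of the
Hamiltonian vector field of $\sum_k\langle X_k,F_k\rangle$, with the $X_k$ kept constant.

The vector $X_k$ is normal to the adjoint orbit at $F_k(x)$. By part (a), its orthogonal
projection onto the subspace $\cN^0_{F_k(x)}$ equals $\nabla h^{(k)}(F_k(x))$ for an invariant
polynomial $h^{(k)}$. By part (b), $X_k$ and this projection have the same scalar product with
$dF_k(v')$ for every $v'\in T_xZ$. Therefore $\sum_k\langle X_k,F_k\rangle$ and
$\sum_kh^{(k)}(F_k)\in\fH$ have the same differential on $T_xZ$. By (S2), $d\pi(v)$ is the
value at $\pi(x)$ of the reduced Hamiltonian vector field of the latter function.
\end{proof}

This is a statement about each stratum separately. It does not assert the global
compatibility conditions of \cite{CJRX}, which can fail on the unrestricted reduced phase
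space, as is shown in \cite{MZ}.

\subsection{The open chains associated with two involutions}

Let $\sigma_0$ and $\sigma_N$ be arbitrary involutive automorphisms of $G$, and let $G_0$ and
$G_N$ be the identity components of their fixed point groups. We replace $\vG$ by
$G_0\times G^{N-1}\times G_N$. It acts by (\ref{act}), with $\eta_0\in G_0$ now an independent
variable. We take for $\cO_N$ an adjoint orbit of $G_N$, and add to $P$ a variable $\zeta_0$ in
an adjoint orbit $\cO_0$ of $G_0$. This variable is also included in $\rho$.

Write $E_1=E_1^++E_1^-$ and $F_N=F_N^++F_N^-$ for the decompositions into the $\pm1$
eigenspaces of $\sigma_0'$ and $\sigma_N'$, respectively. For $0<k<N$ the functions $\Psi_k$
and $L_k$ are as before. At the two ends the momentum map is
\be
\Psi_0=E_1^++\zeta_0,\qquad \Psi_N=-F_N^++\zeta_N,
\ee
and we define
\be
L_0(z):=E_1^-+zE_1^+,\qquad L_N(z):=F_N^-+zF_N^+ .
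\ee
The map $\cI$ now collects the coefficients of $h_i(L_k(z))$ for $0\le k\le N$. For $N=1$ the
reduced systems are the spin Sutherland models attached to Hermann actions \cite{FPpolar}. For
general $N$ they are compact analogues of the open chains of \cite{Res2}.

\begin{theorem}\label{thm:open}
The statements of Theorems \ref{thm:L} and \ref{thm:D} hold for the open chains, for all
choices of the involutions and the orbits.
\end{theorem}

\begin{proof}
Construct $Y$ and $\cV$ as before, using parabolic subgroups $Q_0<G_0^\bC$ and $Q_N<G_N^\bC$ at
the ends. The components of $\cI$ are invariant and homogeneous of positive degree. The algebra
that they generate contains $\fH$, since $F_k=L_k(0)$ for $0<k<N$ and $F_N=L_N(1)$, and so
$\cI$ is proper. The proofs of Lemma \ref{lem:dim} and of the two theorems then apply word for
word, once involutivity and Lemma \ref{lem:iso} have been checked.

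The entries of different $L_k$ Poisson commute. Involutivity at the ends is classical, and can
be seen as follows. Let $L(z)=A^-+zA^+$ with $A=E_1$ or $A=F_N$, and put $X=\nabla h(L(z))$,
$W=\nabla h'(L(z'))$. Up to sign, the bracket of $h(L(z))$ and $h'(L(z'))$ is
$zz'\alpha_1+\alpha_2+z\alpha_3+z'\alpha_4$, where
\be
\begin{aligned}
\alpha_1&=\langle A^+,[X^+,W^+]\rangle,&\qquad \alpha_2&=\langle A^+,[X^-,W^-]\rangle,\\
\alpha_3&=\langle A^-,[X^+,W^-]\rangle,&\qquad \alpha_4&=\langle A^-,[X^-,W^+]\rangle .
\end{aligned}
\ee
Pairing $[L(z),X]=0$ with $W^\pm$ and $[L(z'),W]=0$ with $X^\pm$ gives
\be
z\alpha_1+\alpha_4=z\alpha_2+\alpha_3=z'\alpha_1+\alpha_3=z'\alpha_2+\alpha_4=0 .
\ee
All $\alpha_i$ vanish if $z^2\ne z'^2$, so the bracket vanishes identically.

We turn to Lemma \ref{lem:iso}. The unipotent radicals of $Q_0$ and $Q_N$ are conjugate in
$G^\bC$ to subgroups of the unipotent radical of $B$. Hence the second formula in (\ref{edge})
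also holds for $k=0$ and $k=N$. Using (\ref{vertex}) for $0<k<N$, we get
\be
\theta(\partial)=\bigl(a(E_1)+a(\zeta_0)\bigr)+\bigl(a(\zeta_N)-a(F_N)\bigr).
\ee
The pencil $L_0(z)$ is nilpotent on $\Lambda$, so Lemma \ref{lem:pencil} gives
$a(E_1)=a(E_1^-)+a(E_1^+)$. By (\ref{aprop}) we have
$a(E_1^-)=a(\sigma_0'(E_1^-))=-a(E_1^-)$, whence $a(E_1^-)=0$. The constraint $\Psi_0=0$ now
yields $a(E_1)=-a(\zeta_0)$. In the same way $a(F_N)=a(\zeta_N)$, and therefore
$\theta(\partial)=0$.
\end{proof}

\section{Equivalence with the twisted current algebra reduction}

We return to the closed chain. The two reductions were compared in \cite{FP} on gauge slices
that exist only for generic monodromy. We avoid gauge fixing by using parallel transport
between neighbouring charges, as is customary for Yang--Mills theory on a circle without
charges \cite{Raj,Hall}.

Choose points $x_0<\dots<x_N=x_0+1$ with $x_k-x_{k-1}=\ell_k$. The space $\widetilde P$
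consists of charges $\zeta_k\in\cO_k$ and of $\cG$-valued fields $A$ and $E$ on $\bR$ obeying
\be
A(x+1)=(\gamma')^{-1}(A(x)),\qquad E(x+1)=(\gamma')^{-1}(E(x)).
\ee
On each interval $[x_{k-1},x_k]$ the fields are smooth up to the endpoints, where they may jump.
We give $\widetilde P$ the topology of uniform convergence of all derivatives on these intervals,
and put
\be
\widetilde\Omega=d\int_{x_0}^{x_N}\langle E,dA\rangle\,dx+\sum_{k=1}^N\omega_k,\qquad
\widetilde H=\frac12\int_{x_0}^{x_N}\langle E,E\rangle\,dx .
\ee
The flow of $\widetilde H$ is $(A+tE,E,\zeta)$. The gauge group $\widetilde G$ consists of the
continuous maps $\eta\colon\bR\to G$ that are smooth on each $[x_{k-1},x_k]$ and satisfy
$\eta(x+1)=\gamma^{-1}(\eta(x))$. It acts by
\be
A\mapsto\eta A\eta^{-1}-\eta'\eta^{-1},\qquad E\mapsto\eta E\eta^{-1},\qquad
\zeta_k\mapsto\Ad_{\eta(x_k)}\zeta_k .
\ee
The zero set $\cC\subset\widetilde P$ of the momentum map is defined by the Gauss law
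\be
E'+[A,E]=0\quad\hbox{on }(x_{k-1},x_k),\qquad E(x_k+0)-E(x_k-0)+\zeta_k=0,
\label{Gauss}
\ee
for $k=1,\dots,N$. Let $y_k\colon[x_{k-1},x_k]\to G$ solve $y_k'=y_kA$ with $y_k(x_{k-1})$ equal
to the unit element, and define
\be
\Hol(A,E,\zeta):=\bigl(y_k(x_k),\,E(x_{k-1}+0),\,\zeta_k\bigr)_{k=1}^N\in P,\qquad
\ev(\eta):=(\eta(x_k))_{k=1}^N\in\vG .
\ee

\begin{proposition}\label{prop:YM}
The map $\Hol$ sends $\cC$ onto $\Psi^{-1}(0)$ and induces a homeomorphism
$\cC/\widetilde G\to P_\red$. The map $\ev$ identifies the isotropy groups of corresponding
points. On every smooth finite-dimensional family of points of $\cC$, the forms
$\widetilde\Omega$ and $\Hol^*\Omega$ agree. Moreover, $\widetilde H=H\circ\Hol$ on $\cC$, and
$\Hol$ intertwines the flows of the two Hamiltonians.
\end{proposition}

\begin{proof}
Write $g_k=y_k(x_k)$ and $E_k=E(x_{k-1}+0)$. The differential equation in (\ref{Gauss}) is
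equivalent to
\be
E(x)=y_k(x)^{-1}E_k\,y_k(x)\qquad(x_{k-1}<x<x_k).
\label{Esol}
\ee
Thus $E(x_k-0)=F_k$. Since $E(x_N+0)=(\gamma')^{-1}(E_1)$, the jump conditions become $\Psi=0$.
Every $g_k$ is the endpoint of a smooth path from the unit element, so
$\Hol(\cC)=\Psi^{-1}(0)$.

A gauge transformation replaces $y_k$ by $\eta(x_{k-1})y_k\eta^{-1}$, and
$\eta(x_0)=\gamma(\eta(x_N))$. Hence $\Hol$ is equivariant with respect to the homomorphism
$\ev$, which is onto because $G$ is connected. Suppose that two points of $\cC$, with solutions
$y_k$ and $\hat y_k$, have the same image. The functions $\hat y_k^{-1}y_k$ then glue to an
element of $\ker\ev$, and this is the only element of $\ker\ev$ that moves the first point to
the second. So $\ker\ev$ acts simply transitively on the fibres of $\Hol|_\cC$. This gives both
the bijection of the orbit spaces and the isomorphism of the isotropy groups.

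The map $\Hol$ is continuous, by the continuous dependence of solutions on coefficients. It has
a local section through each point of $\cC$. Namely, for a nearby point of $\Psi^{-1}(0)$, write
its group components as $e^{X_k}g_k$ with small $X_k$, replace $y_k(x)$ by
$e^{(x-x_{k-1})X_k/\ell_k}y_k(x)$, and define the fields by $A=y_k^{-1}y_k'$ and (\ref{Esol}).
These fields depend smoothly on the chosen point. Thus $\Hol\colon\cC\to\Psi^{-1}(0)$ is open,
and the induced bijection is a homeomorphism.

Along any smooth family we have $(dy_k\,y_k^{-1})'=y_k\,dA\,y_k^{-1}$. Together with
(\ref{Esol}), this gives
\be
\int_{x_{k-1}}^{x_k}\langle E,dA\rangle\,dx=\langle E_k,dg_k\,g_k^{-1}\rangle,\qquad
\int_{x_{k-1}}^{x_k}\langle E,E\rangle\,dx=\ell_k\langle E_k,E_k\rangle ,
\ee
which proves the claims about the forms and the Hamiltonians. Finally, by (\ref{Esol}), the
solution belonging to $A+tE$ is $e^{t(x-x_{k-1})E_k}y_k(x)$. Hence $g_k$ evolves into
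$e^{t\ell_kE_k}g_k$, and this is the flow of $H$.
\end{proof}

Pulling back by the local sections, we see from (S2) that $\widetilde\Omega$ induces the reduced
symplectic form on each stratum. Theorems \ref{thm:L} and \ref{thm:D} therefore apply to the
whole physical phase space of the twisted Yang--Mills theory with static charges. In that
picture the Liouville integrals are local quantities. They are the coefficients of
$h_i(E(x_k-0)-z\zeta_k)$, built from each charge and the electric field next to it.

\section{Conclusion}

We have shown that the generalized spin Sutherland systems of \cite{FP} are Liouville integrable
and degenerately integrable on every symplectic stratum, with integrals that are polynomial in
the unreduced momenta and spins. The same holds for the open chains. We have also shown that the
finite-dimensional and the current algebraic reductions agree on their full reduced phase spaces.
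The proof of completeness needs neither a list of the strata nor the evaluation of a Jacobian. It
rests on the additivity of the function (\ref{adef}) along nilpotent pencils, and on a dimension
estimate that survives passage to fixed point sets.

Several questions are not answered here. We have not determined whether the level sets of $\cI$
are connected, nor have we constructed action-angle variables for the Lagrangian tori. The
quantum analogue of Theorem \ref{thm:L} should involve commuting operators acting on the spaces
of invariants in threefold tensor products, which appear as eigenspaces in \cite[Section 5]{FP}.
It would also be interesting to know whether the fixed point argument has a counterpart for the
spin Ruijsenaars--Schneider systems, where the linear scaling used in Lemma \ref{lem:dim} is not
available.

\appendix
\section{Appendix on gradients of invariant polynomials}

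The facts below are standard consequences of the slice theorem \cite{OR}, and we include a proof
for convenience. Let a compact Lie group $K$ act orthogonally on a Euclidean space $W$. For
$w\in W$, let $\cN_w$ be the normal space of the orbit $Kw$ at $w$, and let
$\cN_w^0\subset\cN_w$ be the subspace fixed by the isotropy group $K_w$.

\begin{lemma}\label{lem:inv}
(a) The gradients at $w$ of the $K$-invariant polynomials form the space $\cN^0_w$.

\noindent
(b) For any smooth map $\varphi$ from a manifold $Z$ to $W$ there is a dense open subset of $Z$
at whose points $d\varphi(T_xZ)\subset T_w(Kw)\oplus\cN_w^0$, where $w=\varphi(x)$.
\end{lemma}

\begin{proof}
An invariant neighbourhood of $Kw$ is isomorphic to $K\times_{K_w}U$, where $U$ is a small ball
in $\cN_w$.

(a) The gradient of an invariant function is normal to the orbit and fixed by $K_w$. Conversely,
for $v\in\cN_w^0$ the linear function $\langle v,\cdot\,\rangle$ on $U$ is $K_w$-invariant. After
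multiplication by a radial cut-off function it extends to a smooth $K$-invariant function on $W$
with gradient $v$ at $w$. Approximate this function by polynomials in the $C^1$ norm on a large
ball centred at the origin, and average them over $K$. The gradients at $w$ of the resulting
invariant polynomials tend to $v$. The set of such gradients is a linear subspace, so it
contains $v$.

(b) In the above neighbourhood every isotropy group is conjugate to a subgroup of $K_w$. The
points where it is conjugate to $K_w$ itself form the submanifold $K\cdot(w+U\cap\cN_w^0)$, whose
tangent space at $w$ is $T_w(Kw)\oplus\cN_w^0$. The inclusion therefore holds on the open set
where the isotropy type of $\varphi(x)$ is locally constant. This set is dense. Indeed, in any
non-empty open subset of $Z$ choose $x$ so that $K_{\varphi(x)}$ has the least dimension and,
subject to this, the least number of components. The isotropy type is then constant near $x$.
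\end{proof}

\begin{thebibliography}{99}
\setlength{\itemsep}{0pt}

\bibitem{KKS} D.~Kazhdan, B.~Kostant and S.~Sternberg, Hamiltonian group actions and dynamical
systems of Calogero type, Comm. Pure Appl. Math. 31 (1978) 481--507.

\bibitem{SL} R.~Sjamaar and E.~Lerman, Stratified symplectic spaces and reduction, Ann. of Math.
134 (1991) 375--422.

\bibitem{BL} J.~Blom and E.~Langmann, Finding and solving Calogero--Moser type systems using
Yang--Mills gauge theories, Nucl. Phys. B 563 (1999) 506--532.

\bibitem{GN} A.~Gorsky and N.~Nekrasov, Hamiltonian systems of Calogero type and two-dimensional
Yang--Mills theory, Nucl. Phys. B 414 (1994) 213--238.

\bibitem{Pol} A.P.~Polychronakos, Generalized Calogero--Sutherland systems from many-matrix
models, Nucl. Phys. B 546 (1999) 495--502.

\bibitem{FP} L.~Feh\'er and B.G.~Pusztai, Generalized spin Sutherland systems revisited,
Nucl. Phys. B 893 (2015) 236--256; arXiv:1501.03085.

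\bibitem{LN} L.-C.~Li and Z.~Nie, Liouville integrability of a class of integrable spin
Calogero--Moser systems and exponents of simple Lie algebras, Commun. Math. Phys. 308 (2011)
415--438; arXiv:1007.3898.

\bibitem{Res1} N.~Reshetikhin, Degenerate integrability of spin Calogero--Moser systems and the
duality with the spin Ruijsenaars systems, Lett. Math. Phys. 63 (2003) 55--71.

\bibitem{Res2} N.~Reshetikhin, Periodic and open classical spin Calogero--Moser chains,
arXiv:2302.14281.

\bibitem{FF} L.~Feh\'er and M.~Fairon, Integrable systems from Poisson reductions of generalized
Hamiltonian torus actions, arXiv:2507.12051.

\bibitem{CJRX} Z.~Chen, K.~Jiang, N.~Reshetikhin and H.~Xiao, Superintegrability of stratified
symplectic spaces, arXiv:2609.01953.

\bibitem{MZ} G.~Ma and J.~Zhang, Stratified superintegrability of spin
Calogero--Moser--Sutherland systems, arXiv:2611.01002.

\bibitem{BJ} A.V.~Bolsinov and B.~Jovanovi\'c, Noncommutative integrability, moment map and
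geodesic flows, Ann. Global Anal. Geom. 23 (2003) 305--322.

\bibitem{Nek} N.~Nekrasov, Holomorphic bundles and many-body systems, Commun. Math. Phys. 180
(1996) 587--603.

\bibitem{Lau} G.~Laumon, Un analogue global du c\^one nilpotent, Duke Math. J. 57 (1988)
647--671.

\bibitem{Fal} G.~Faltings, Stable $G$-bundles and projective connections, J. Algebraic Geom. 2
(1993) 507--568.

\bibitem{Gin} V.~Ginzburg, The global nilpotent variety is Lagrangian, Duke Math. J. 109 (2001)
511--519.

\bibitem{BKV} D.~Baraglia, M.~Kamgarpour and R.~Varma, Complete integrability of the parahoric
Hitchin system, arXiv:1608.05454.

\bibitem{Bor} A.~Borel, Linear Algebraic Groups, 2nd ed., Springer, 1991.

\bibitem{CG} N.~Chriss and V.~Ginzburg, Representation Theory and Complex Geometry,
Birkh\"auser, 1997.

\bibitem{OR} J.-P.~Ortega and T.S.~Ratiu, Momentum Maps and Hamiltonian Reduction,
Birkh\"auser, 2004.

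\bibitem{EGA} A.~Grothendieck, \'El\'ements de g\'eom\'etrie alg\'ebrique IV, troisi\`eme partie,
Publ. Math. IH\'ES 28 (1966).

\bibitem{Fed} H.~Federer, Geometric Measure Theory, Springer, 1969.

\bibitem{Zu} N.T.~Zung, Torus actions and integrable systems, in: Topological Methods in the
Theory of Integrable Systems, Cambridge Sci. Publ., 2006, pp. 289--328.

\bibitem{FPpolar} L.~Feh\'er and B.G.~Pusztai, Hamiltonian reductions of free particles under
polar actions of compact Lie groups, Theor. Math. Phys. 155 (2008) 646--658.

\bibitem{Raj} S.G.~Rajeev, Yang--Mills theory on a cylinder, Phys. Lett. B 212 (1988) 203--205.

\bibitem{Hall} B.C.~Hall, Coherent states and the quantization of (1+1)-dimensional Yang--Mills
theory, Rev. Math. Phys. 13 (2001) 1281--1305.

\end{thebibliography}

\end{document}
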